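\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\fnl}{f_{\rm NL}}

\begin{document}

\title{Power spectrum and non-Gaussianity of strongly dissipative warm DBI inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the scalar power spectrum and bispectrum of warm Dirac-Born-Infeld (DBI) inflation at leading order in a large dissipation ratio $Q$. The dissipation coefficient is $\Upsilon\propto T^c\phi^p$, and the radiation perturbations are included. Both spectra are controlled by $\beta=c\,c_s^2$, where $c_s$ is the sound speed. We obtain the growth factor $G$ of the power spectrum in closed form. For $\beta<2/3$, the Lorentz factor in the friction term generates a bispectrum with $\fnl\propto-(1-c_s^2)(Q/c_s^2)^{1-3\beta/2}$, which obeys $|\fnl|\sqrt G\geq0.813\,(c_s^{-2}-1)Q$. A small sound speed therefore suppresses the growing mode only at the price of large non-Gaussianity. For the quartic potential with the Anti-de Sitter warp factor, the solutions with constant sound speed give $n_s=1-(9/4-3\beta)/(N_*+2)$. At $N_*=60$ the known case $\beta=0$ lies $3.5\sigma$ below the present CMB+BAO value, whereas $\beta=1/6$ agrees within $1\sigma$ with or without BAO. The bispectrum replaces the $Q$-independent limit $c_s\geq0.087$ by an upper bound on $Q$ and a lower bound on the field range. At leading order, a window remains in which the data and the de Sitter swampland condition are both satisfied.
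\end{abstract}

\maketitle

\section{Introduction}

Inflation accounts for the flatness and homogeneity of the universe and for the origin of its structure \cite{Guth,Linde}. Its simplest renormalizable realization, a canonical field with $V=\lambda\phi^4/4$, produces more tensor power than the bound $r<0.036$ allows \cite{BK}. Canonical slow roll is also at odds with the de Sitter swampland conjecture, which asks for a steep potential \cite{Ooguri}.

Two mechanisms can slow a field on a steep potential. In Dirac-Born-Infeld (DBI) inflation the inflaton is the position of a D3-brane, whose speed is limited by the warped geometry \cite{ST,AST}. In warm inflation the inflaton loses energy to a thermal bath at a rate $\Upsilon=3HQ$ \cite{Berera}. Cai, Dent and Easson combined the two \cite{Cai}. Rasouli, Rezazadeh, Abdolmaleki and Karami then showed that the quartic potential, with constant sound speed and no temperature dependence in $\Upsilon$, fits the Planck 2015 data and can satisfy the swampland condition \cite{Rasouli}. Their allowed region extends to arbitrarily large $Q$.

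When $\Upsilon\propto T^c$, the radiation perturbations amplify the power spectrum by a factor $G$. Graham and Moss found $G\simeq(Q/Q_c)^{3c}$ for a canonical field \cite{GM}. Motaharfar and Ramos showed that the DBI exponent is $3c\,c_s^2$, without giving $Q_c$, and concluded that a small $c_s$ opens up the high dissipation regime \cite{MR}.

These conclusions depend on the non-Gaussianity being small. References \cite{Cai,Rasouli} use the cold DBI value of $\fnl$, which is independent of $Q$. Reference \cite{ZZ} takes a friction term without the Lorentz factor and finds a logarithmic dependence on $Q$. Reference \cite{MR} expects a modest signal and leaves its calculation open. Recent work has added derivative couplings to gravity \cite{Zhao,Zhang26}. For canonical warm inflation the bispectrum is known analytically at $c=0$ \cite{MX} and numerically otherwise \cite{BBMR,MG}.

There is a reason to expect a much larger signal. L\'opez Nacir, Porto, Senatore and Zaldarriaga showed that a friction coefficient accompanied by a squared-gradient interaction gives an $\fnl$ proportional to that coefficient \cite{LN}. This effect has been developed further \cite{Creminelli,SCP,OpenEFT26,Collider} and constrained with Planck data \cite{Salcedo}. We show that warm DBI inflation contains this interaction, we determine its strength, and we compute its effect in the presence of the growing mode. To our knowledge the following results are new: the closed form (\ref{G}) of $G$, the warm DBI bispectrum (\ref{B}), the inequality (\ref{tradeoff}), and their consequences for the quartic potential. They are obtained by matched asymptotic expansions at large $Q$. No numerical solution or likelihood analysis is used.

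Section \ref{sec:basic} sets out the equations. Sections \ref{sec:power} and \ref{sec:ng} derive the power spectrum and the bispectrum, and Sec.~\ref{sec:quartic} applies them to the quartic potential. Section \ref{sec:friction} discusses the form of the friction, Sec.~\ref{sec:swamp} treats the swampland conjecture, and Sec.~\ref{sec:concl} concludes.

\section{Warm DBI inflation}
\label{sec:basic}

The inflaton Lagrangian is
\begin{equation}
\mathcal L=\frac{1-\gamma^{-1}}{f(\phi)}-V(\phi),\qquad \gamma=\frac1{c_s}=\frac{1}{\sqrt{1-2fX}},\qquad X=-\tfrac12\partial_\mu\phi\,\partial^\mu\phi .
\end{equation}
The radiation is a perfect fluid with four-velocity $u^\mu$ and $\rho_R=3p_R=\alpha T^4$, where $\alpha=\pi^2g_*/30$. We use the covariant friction term of Eq.~(2.8) of Ref.~\cite{MR},
\begin{equation}
\nabla_\mu(\gamma\nabla^\mu\phi)+\mathcal L_{,\phi}=\mathcal F,\qquad
\nabla_\mu T_R^{\mu\nu}=-\mathcal F\,\nabla^\nu\phi,\qquad
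\mathcal F=\gamma\Upsilon u^\mu\partial_\mu\phi-\xi ,
\label{cov}
\end{equation}
with $\Upsilon=CT^c\phi^p$ and $0\leq c\leq3$. The noise is Gaussian, with
\begin{equation}
\langle\xi(t,\bm x)\xi(t',\bm x')\rangle=2\sigma\Upsilon Ta^{-3}\delta(t-t')\delta^3(\bm x-\bm x').
\end{equation}
Different normalizations of the noise appear in the literature, so we leave $\sigma$ as a smooth function of $\gamma$. The choice $\sigma=\gamma^3$ gives the amplitude of Ref.~\cite{Cai}.

For a homogeneous field, Eq.~(\ref{cov}) transfers energy at the rate $\Upsilon(\rho_\phi+p_\phi)$, as in Refs.~\cite{Cai,Rasouli}. The slow-roll equations are
\begin{equation}
3H(1+Q)\dot\phi=-c_sV',\qquad 4H\rho_R=\gamma\Upsilon\dot\phi^2,\qquad 3M_P^2H^2=V .
\label{sr}
\end{equation}

We treat the perturbations at leading order in slow roll. Metric perturbations can then be dropped and the background coefficients held constant \cite{GM,MG}. We set $H=1$ and define
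\begin{equation}
\pi=\frac{\delta\phi}{\dot\phi},\quad \theta=\frac{\delta T}{T},\quad u_i=\partial_iU,\quad \eta=\frac{\xi}{\gamma^3\Upsilon\dot\phi},\quad z=\frac ka,\quad \beta=c\,c_s^2 .
\end{equation}
Since $\delta\gamma/\gamma=(\gamma^2-1)\dot\pi$, we have $\delta\mathcal F=\gamma^3\Upsilon\dot\phi\,(\dot\pi+\beta\theta-\eta)$. The kinetic term varies by $-\gamma^3\Upsilon\dot\phi\,L\pi$, where
\begin{equation}
L\pi\equiv\frac{\ddot\pi+3\dot\pi+c_s^2z^2\pi}{3Q}.
\end{equation}
The inflaton equation and the energy and momentum equations of the fluid become
\begin{align}
L\pi+\dot\pi+\beta\theta&=\eta, \label{E1}\\
\dot\theta+4\theta-\tfrac13z^2U-\dot\pi+\gamma^2L\pi&=0, \label{E2}\\
\dot U+3U+3\pi+\theta&=0. \label{E3}
\end{align}
The heat source in Eq.~(\ref{E2}) is $\dot\pi+\gamma^2(\dot\pi+\beta\theta-\eta)$, which we have rewritten using Eq.~(\ref{E1}). The deterministic terms agree with the slow-roll limit of Eqs.~(3.2)--(3.7) of Ref.~\cite{MR}.

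As $z\to0$ the homogeneous solutions behave as $z^n$. The exponents are $n=0$, $n=3$ and the roots of
\begin{equation}
n^2-(7+3Q-c)\,n+12-3c+3Q(4+\beta)=0 ,
\end{equation}
which have positive real parts. Only the mode $\pi=-U=\pi_0$, $\theta=0$ survives, and the curvature perturbation is $\zeta=-\pi_0$.

In the next two sections we take $Q\to\infty$ at fixed $c$ and $c_s$. The freeze-out scale is then
\begin{equation}
z_F=\sqrt{3Q}/c_s\gg1 .
\end{equation}

\section{Scalar power spectrum in the high dissipation regime}
\label{sec:power}

We first express $\pi_0$ in terms of the noise. Let $D=z\partial_z=-\partial_t$ and $L^\dagger=(D^2+3D+c_s^2z^2)/(3Q)$. Multiply Eqs.~(\ref{E1})--(\ref{E3}) by functions $R$, $R_E$ and $R_M$, add them, and integrate by parts in time. The bulk terms on the left cancel if
\begin{align}
L^\dagger(R+\gamma^2R_E)+D(R-R_E)+3R_M&=0,\label{A1}\\
\beta R+(D+4)R_E+R_M&=0,\label{A2}\\
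(D+3)R_M-\tfrac13z^2R_E&=0 .\label{A3}
\end{align}
We choose the solution that is a power series in $z^2$, for which $R_M(0)=0$. We normalize it by $R-R_E+(R+\gamma^2R_E)/Q=1$ at $z=0$. The late-time boundary term is then $\pi_0$, so
\begin{equation}
\pi_0=\int dt\,R(z)\,\eta(t).
\label{resp}
\end{equation}
This holds for every $Q$. Writing $\langle\zeta_{\bm k}\zeta_{\bm k'}\rangle=(2\pi)^3\delta^3(\bm k+\bm k')P(k)$, we find
\begin{equation}
P(k)=\frac{2\mathcal D}{k^3}\int_0^\infty dz\,z^2R(z)^2,\qquad \mathcal D=\frac{\sigma c_s^6\,T}{\Upsilon\dot\phi^2}.
\label{Pint}
\end{equation}

For $z\ll z_F$ the operator $L^\dagger$ is negligible. With $S=R-R_E$, Eqs.~(\ref{A1})--(\ref{A3}) give
\begin{equation}
R_M=-\tfrac13DS,\qquad (D+4+\beta)R_E=\tfrac13(D-3\beta)S,\qquad z^2R_E=-D(D+3)S .
\end{equation}
Eliminating $R_E$ leads to
\begin{equation}
D(D+3)(D+2+\beta)S+\tfrac13z^2(D-3\beta)S=0 .
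\end{equation}
The regular solution with $S(0)=1$ is
\begin{equation}
S={}_1F_2\!\left(-\frac{3\beta}2;\frac52,2+\frac\beta2;-\frac{z^2}{12}\right).
\end{equation}
We use the standard large-$x$ expansion \cite{DLMF}
\begin{equation}
{}_1F_2(a_1;b_1,b_2;-x)=\frac{\Gamma(b_1)\Gamma(b_2)}{\Gamma(b_1-a_1)\Gamma(b_2-a_1)}\,x^{-a_1}\left[1+O(x^{-1})\right]+O\!\left(x^{(a_1-b_1-b_2+1/2)/2}\right),
\end{equation}
whose last term oscillates. For $1\ll z\ll z_F$ it gives
\begin{equation}
R\simeq S\simeq\mathcal T\left(\frac{z^2}{12}\right)^{3\beta/2},\qquad
\mathcal T=\frac{\Gamma(5/2)\,\Gamma(2+\beta/2)}{\Gamma(5/2+3\beta/2)\,\Gamma(2+2\beta)} ,
\label{inner}
\end{equation}
together with a sound wave of amplitude $O(z^{-4-2\beta})$.

For the non-oscillating part at $z\gg1$, Eq.~(\ref{A3}) gives $R_E=O(R/z^2)$, and Eq.~(\ref{A2}) then gives $R_M\simeq-\beta R$. Equation (\ref{A1}) reduces to $DR=(3\beta-z^2/z_F^2)R$. Matching to Eq.~(\ref{inner}), we obtain
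\begin{equation}
R=g\left(\frac{z}{z_F}\right)^{3\beta}e^{-z^2/2z_F^2},\qquad g=\mathcal T\left(\frac{Q}{4c_s^2}\right)^{3\beta/2}.
\label{outer}
\end{equation}
The omitted terms are of relative order $z^{-2}$ and $Q^{-1}$. The latter accumulate over $\ln z_F$ $e$-folds.

We must also check that sound waves stay small for $z\gtrsim z_F$. At frequency $z/\sqrt3$, Eq.~(\ref{E1}) gives $\dot\pi=-\beta\theta/(1+i\Delta)$, with $\Delta=(3c_s^2-1)z/(3\sqrt3\,Q)$. The damping coefficients of $\theta$ and $U$ in Eqs.~(\ref{E2}) and (\ref{E3}) become $4-c+(c+\beta)/(1+i\Delta)$ and $3+3\beta/(1+i\Delta)$. The WKB amplitude therefore obeys
\begin{equation}
\frac{d\ln|\theta|}{d\ln z}=4-\frac c2+\frac{c+4\beta}{2(1+\Delta^2)}\geq\frac52 .
\end{equation}
Hence sound waves contribute only $O(Q^0)$ to the integral in Eq.~(\ref{Pint}). Inflaton waves, which propagate only for $z\gtrsim Q$, decay at a rate of order $Q$ and are negligible.

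With Eq.~(\ref{outer}) the integral equals $\frac12g^2z_F^3\Gamma(\nu)$, where $\nu=3/2+3\beta$. Restoring $H$, the spectrum $\mathcal P_s=k^3P/(2\pi^2)$ is\footnote{At $\beta=0$ and $\sigma=\gamma^3$ this is Eq.~(3.17) of Ref.~\cite{MR}. The amplitude in Ref.~\cite{Rasouli} is smaller by a factor of two, which does not affect $n_s$.}
\begin{equation}
\mathcal P_s=\sigma c_s^3\,\frac{\sqrt3}{4\pi^{3/2}}\frac{H^3T}{\dot\phi^2}\,Q^{1/2}\,G ,
\label{Ps}
\end{equation}
where, up to a relative error $O(Q^{-1}\ln Q)$,
\begin{equation}
G=\frac{\Gamma(3/2+3\beta)}{\Gamma(3/2)}
\left[\frac{\Gamma(5/2)\,\Gamma(2+\beta/2)}{\Gamma(5/2+3\beta/2)\,\Gamma(2+2\beta)}\right]^2
\left(\frac{Q}{4c_s^2}\right)^{3\beta}.
\label{G}
\end{equation}

The exponent agrees with Refs.~\cite{GM,MR}, and the matching strategy is that of Ref.~\cite{GM}. The coefficient differs from that of Ref.~\cite{GM} even for $c_s=1$. That work omits $\delta\dot\phi$ from the heat source, although this term is of leading order at $z\sim1$, and it stops the evolution at $z=1$. Equation (\ref{G}) gives $Q_c=12.6$ for $c=1$ and $Q_c=17.3$ for $c=3$, in place of $8.5$ and $7.3$. For $c=3$ and $c_s=1$ the asymptotic regime is reached only at very large $Q$ \cite{MG}. Our applications have $\beta<1/3$, where the $z^{-2}$ corrections to Eq.~(\ref{inner}) are much smaller.

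\section{Non-Gaussianity in the high dissipation regime}
\label{sec:ng}

\subsection{The dominant interaction}

The perturbed Lorentz factor is
\begin{equation}
\gamma(X)=\gamma\left[1-(\gamma^2-1)\left(2\dot\pi+\dot\pi^2-\frac{(\nabla\pi)^2}{a^2}\right)\right]^{-1/2}.
\end{equation}
To second order it follows that
\begin{equation}
\frac{\gamma(X)u^\mu\partial_\mu\phi}{\gamma\dot\phi}=1+\gamma^2\left[\dot\pi-\frac{1-c_s^2}{2}\frac{(\nabla\pi)^2}{a^2}+\frac32(\gamma^2-1)\dot\pi^2+c_s^2\,\frac{2\nabla U\!\cdot\!\nabla\pi+(\nabla U)^2}{2a^2}\right].
\label{expand}
\end{equation}
The second term in the bracket acts in Eq.~(\ref{E1}) as the shift
\begin{equation}
\eta\;\to\;\eta+\frac{1-c_s^2}{2}\,\frac{(\nabla\pi)^2}{a^2}.
\label{KPZ}
\end{equation}
This is the Kardar-Parisi-Zhang nonlinearity of a driven interface \cite{KPZ}. It comes from the friction, so it is not contained in the cubic DBI Lagrangian.

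At tree level, a quadratic source in Eq.~(\ref{E1}), (\ref{E2}) or (\ref{E3}) is integrated over time with weight $R$, $R_E$ or $R_M$. Each field $Y$ in the source is replaced by its correlator $\widehat Y(z)=\langle Y(z)\pi_0\rangle/P$. These correlators obey Eqs.~(\ref{E1})--(\ref{E3}) with the smooth source $\widehat\eta=2\mathcal Dz^3R/(k^3P)$.

For $z\gg1$, Eqs.~(\ref{E2}) and (\ref{E3}) give $\widehat U=O(\widehat\pi/z^2)$ and $\widehat\theta\simeq-3\widehat\pi$. Equation (\ref{E1}) then reads $-D(R\widehat\pi)=R\widehat\eta$, and its decaying solution is
\begin{equation}
\widehat\pi(z)=\frac{q_\nu(z^2/z_F^2)}{R(z)},\qquad q_\nu(s)=\frac1{\Gamma(\nu)}\int_s^\infty dw\,w^{\nu-1}e^{-w}.
\label{corr}
\end{equation}

We can now compare the interactions for $1\ll z\lesssim z_F$. There $\widehat\theta$, $\widehat\eta$, $z^2\widehat U$ and all time derivatives are at most of order $\widehat\pi$. The vertex (\ref{KPZ}) contributes $z^2R\widehat\pi^2$ per $e$-fold. The other sources are as follows.
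\begin{itemize}
\item The remaining terms of $\mathcal F$ are products of $\dot\pi$, $\theta$ and $\eta$, or contain $\nabla U$. They are $O(\widehat\pi^2)$. This includes the fluctuations of the noise amplitude.
\item The kinetic vertices have at most two spatial gradients and carry a factor $1/Q$. They are $O\big((1+z^2)\widehat\pi^2/Q\big)$, and hence $O(\widehat\pi^2)$.
\item In the energy equation and the longitudinal part of the momentum equation, each further pair of gradients comes with a factor of $U$. The sources are $O(\widehat\pi^2)$, and their weights are $O(R/z^2)$ and $O(R)$.
\end{itemize}
Since $R\widehat\pi^2\propto z^{-3\beta}$ for $1\ll z\ll z_F$, these terms add up to $O(Q^0)$ for $\beta>0$ and to $O(\ln Q)$ for $\beta=0$. The corrections to Eqs.~(\ref{outer}) and (\ref{corr}) contribute at the same order or below. In the region $z\lesssim1$ all functions have $Q$-independent limits and the sources vanish as $z\to0$, so this region also gives $O(Q^0)$.

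The vertex (\ref{KPZ}) instead gives $\int^{z_F}dz\,z^{1-3\beta}$. For $c_s<1$ it therefore dominates when $\beta<2/3$. It grows logarithmically at $\beta=2/3$ and stays bounded for $\beta>2/3$. From now on we take $0\leq\beta<2/3$.

\subsection{The bispectrum}

Let $\langle\zeta_{\bm k_1}\zeta_{\bm k_2}\zeta_{\bm k_3}\rangle=(2\pi)^3\delta^3(\sum_i\bm k_i)B$ and $P_i=P(k_i)$. Inserting Eq.~(\ref{KPZ}) in Eq.~(\ref{resp}) and using $\zeta=-\pi_0$, we get
\begin{equation}
B=(1-c_s^2)\sum_{\rm cyc}(\bm k_2\!\cdot\!\bm k_3)P_2P_3\int\frac{dt}{a^2}\,R(z_1)\,\widehat\pi(z_2)\,\widehat\pi(z_3).
\end{equation}
We substitute Eqs.~(\ref{outer}) and (\ref{corr}) and change variable to $s=(az_F)^{-2}$. With $k_1^2-k_2^2-k_3^2=2\,\bm k_2\!\cdot\!\bm k_3$, the result is
\begin{equation}
B=\frac{3(\gamma^2-1)Q}{2g}\sum_{\rm cyc}(\bm k_2\!\cdot\!\bm k_3)P_2P_3\left(\frac{k_1}{k_2k_3}\right)^{3\beta}\int_0^\infty\frac{ds}{s^{3\beta/2}}\,e^{-\bm k_2\cdot\bm k_3\,s}\,q_\nu(k_2^2s)\,q_\nu(k_3^2s).
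\label{B}
\end{equation}
The noise normalization has dropped out of $B/P^2$. The amplitude $\fnl=5B(k,k,k)/[18P(k)^2]$ is
\begin{equation}
\fnl=-\frac58\,J(\beta)\,\frac{(\gamma^2-1)Q}{g}=-\kappa(\beta)\,(1-c_s^2)\left(\frac Q{c_s^2}\right)^{1-3\beta/2},
\label{fnl}
\end{equation}
where
\begin{equation}
J(\beta)=\int_0^\infty ds\,s^{-3\beta/2}e^{s/2}q_\nu(s)^2,\qquad \kappa(\beta)=\frac{5\cdot8^{\beta}J(\beta)}{8\,\mathcal T}.
\end{equation}
For an isosceles triangle with short side $k_L$ and long sides $k_S$, we have $\bm k_S\!\cdot\!\bm k_L=-k_L^2/2$. Thus $B\propto(k_L/k_S)^{2-3\beta}P(k_L)P(k_S)$ for $z_F^{-1}\ll k_L/k_S\ll1$. The exponent that sets the growth with $Q$ also sets the approach to the squeezed limit.

Two cases can be written in elementary form. Put $K=(k_1^2+k_2^2+k_3^2)/2$ and $P=A/k^3$. For $\beta=0$, each term of Eq.~(\ref{B}) can be integrated by parts. The integrals that remain are
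\begin{equation}
\frac2{\sqrt\pi}\int_0^\infty ds\,s^{1/2}e^{-(K-k^2)s}q_{3/2}(k^2s)=\frac8\pi\int_{k^2}^\infty\frac{w^{1/2}\,dw}{(w+K-k^2)^3}=\frac{h(1-k^2/K)}{K^{3/2}},
\end{equation}
where the substitution $w+K-k^2=K/y$ gives
\begin{equation}
h(x)=\frac8\pi\int_0^1dy\sqrt{y(1-xy)}=\frac{2}{\pi x^{3/2}}\left[\arcsin\sqrt x-(1-2x)\sqrt{x(1-x)}\right].
\end{equation}
The last form is continued analytically for $x\leq0$. Therefore
\begin{equation}
B_{\beta=0}=\frac32(\gamma^2-1)QA^2\left[\sum_{i<j}\frac1{k_i^3k_j^3}-\frac2{K^{3/2}}\sum_i\frac{h(1-k_i^2/K)}{k_i^3}\right],
\label{B0}
\end{equation}
and
\begin{equation}
J(0)=\frac{16\sqrt2}{\pi}\arcsin\frac1{\sqrt3}-\frac{32}{9\pi}-2=1.3012,\qquad \kappa(0)=0.8133 .
\end{equation}
For $\beta=1/6$ we have $q_2(s)=(1+s)e^{-s}$, and the integral in Eq.~(\ref{B}) equals
\begin{equation}
\frac{\Gamma(3/4)}{K^{3/4}}\left[1+\frac{3(k_2^2+k_3^2)}{4K}+\frac{21k_2^2k_3^2}{16K^2}\right].
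\label{B16}
\end{equation}
In this case $J=\frac{31}{12}(2/3)^{3/4}\Gamma(3/4)=2.336$ and $\mathcal T=0.7207$, so that
\begin{equation}
\kappa(1/6)=2.865,\qquad G=0.293\,\sqrt Q/c_s .
\end{equation}

There are two checks at $\beta=0$. First, the operator studied in Refs.~\cite{LN,Salcedo} is Eq.~(\ref{KPZ}) with $1-c_s^2$ replaced by 1. With this replacement we obtain $|\fnl|=0.271\,\Upsilon/(c_s^2H)$, in agreement with their estimate $\Upsilon/(4c_s^2H)$.

Second, we can compute the logarithmic correction. For $1\ll z\ll z_F$ we have $\widehat\pi=1$ and $\widehat\theta=-3$, so Eq.~(\ref{E2}) gives $z^2\widehat U=-36$. Because $R_E=R_M=0$, the only source that is constant in this range is the term $\nabla U\cdot\nabla\pi$ of Eq.~(\ref{expand}). Each of its six contractions adds $-18c_s^2P^2\ln z_F$ to $B(k,k,k)$. Hence
\begin{equation}
\fnl\big|_{\beta=0}=-0.8133\left(\frac1{c_s^2}-1\right)Q-15\,c_s^2\ln\frac Q{c_s^2}+O(Q^0).
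\label{fnl0}
\end{equation}
At $c_s=1$ this reproduces the term $-15\ln Q$ of Moss and Xiong \cite{MX}. The logarithm has the same sign as the leading term.

\subsection{Growing mode versus non-Gaussianity}

From Eqs.~(\ref{G}) and (\ref{fnl}),
\begin{equation}
|\fnl|\sqrt G=\frac58\,J(\beta)\left[\frac{\Gamma(\nu)}{\Gamma(3/2)}\right]^{1/2}(\gamma^2-1)\,Q .
\end{equation}
We now show that the coefficient is smallest at $\beta=0$. The function $\Gamma(\nu)$ increases for $\nu\geq3/2$. So does $q_\nu(s)$, because it is the tail probability of a gamma-distributed variable of shape $\nu$. By convexity, $s^{-3\beta/2}\geq1+\frac{3\beta}2(1-s)$. Therefore
\begin{equation}
J(\beta)\geq J(0)+\frac{3\beta}2\,I,\qquad I=\int_0^\infty ds\,(1-s)e^{s/2}q_{3/2}(s)^2 .
\end{equation}
We integrate by parts twice, with the primitives $(6-2s)e^{s/2}$ and $2s^{3/2}e^{-s/2}$:
\begin{equation}
I=-6+\frac8{\sqrt\pi}\int_0^\infty ds\,(3-s)s^{1/2}e^{-s/2}q_{3/2}(s)=-6+\frac{32}\pi\int_0^\infty ds\,s^2e^{-3s/2}=\frac{512}{27\pi}-6>0 .
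\end{equation}
At leading order, for every $0\leq\beta<2/3$, we conclude that
\begin{equation}
|\fnl|\,\sqrt G\;\geq\;0.813\left(\frac1{c_s^2}-1\right)Q .
\label{tradeoff}
\end{equation}

This inequality holds for any potential and warp factor that give slow roll. It limits the proposal of Ref.~\cite{MR}. For example, $\Upsilon\propto T$ with $c_s=0.3$ and $Q=100$ has only $G\simeq3.4$, but Eq.~(\ref{tradeoff}) then gives $|\fnl|\gtrsim440$. The cold DBI formula would give $|\fnl|\simeq3$.

\section{The quartic potential with constant sound speed}
\label{sec:quartic}

We now take $V=\lambda\phi^4/4$ and $f=f_0/\phi^4$. If $c_s$ is constant, then
\begin{equation}
\dot\phi=-\sqrt{\frac{1-c_s^2}{f_0}}\,\phi^2,\qquad H=\sqrt{\frac\lambda{12}}\,\frac{\phi^2}{M_P},
\end{equation}
so $\mu\equiv|\dot\phi|/H$ is constant. For $Q\gg1$, Eq.~(\ref{sr}) gives
\begin{equation}
\Upsilon=\frac{c_s\lambda\phi^3}{|\dot\phi|}\propto\phi,\qquad T^4=\frac{\lambda\mu\phi^3}{4\alpha}.
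\end{equation}
These relations are compatible with $\Upsilon=CT^c\phi^p$ precisely when
\begin{equation}
p=1-\frac{3c}{4}.
\end{equation}
The remaining condition is $C\propto c_s(1-c_s^2)^{-1/2-c/8}$, which fixes a unique $c_s\in(0,1)$ for each $C>0$. The model of Ref.~\cite{Rasouli} is the member $c=0$ of this family.

The slow-roll parameter is $\epsilon=-\dot H/H^2=2\mu/\phi$. Counting $e$-folds back from $\epsilon=1$, as in Ref.~\cite{Rasouli}, we find
\begin{equation}
\phi=\mu(N+2),\qquad \epsilon=\frac2{N+2},\qquad Q=4c_s(N+2)\frac{M_P^2}{\phi^2}\propto\frac1{N+2}.
\label{bg}
\end{equation}
Equations (\ref{Ps}) and (\ref{G}) give $\mathcal P_s\propto(N+2)^{9/4-3\beta}$. Independently of $\sigma$, we obtain
\begin{equation}
n_s=1-\frac{9/4-3\beta}{N_*+2},\qquad \frac{dn_s}{d\ln k}=-\frac{9/4-3\beta}{(N_*+2)^2}.
\label{ns}
\end{equation}
Next we eliminate $\dot\phi$ using Eq.~(\ref{sr}), and use $\rho_R=\frac32\epsilon M_P^2H^2$ and $\mathcal P_t=2H^2/(\pi^2M_P^2)$. This gives
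\begin{equation}
\left(\frac TH\right)^3=\frac{3\sqrt3\,\sigma c_s^2\,Q^{3/2}G}{16\pi^{3/2}\alpha\mathcal P_s},\qquad r=\frac{3\epsilon}{\pi^2\alpha\mathcal P_s}\left(\frac HT\right)^4 .
\label{r}
\end{equation}
The three constants $\lambda$, $f_0$ and $C$ can be traded for $\mathcal P_s$, $Q_*$ and $c_s$.

The combination of Planck, ACT and SPT data with CMB lensing gives $n_s=0.9701\pm0.0034$. Adding DESI baryon acoustic oscillation (BAO) data gives $n_s=0.9742\pm0.0030$ \cite{SPT}. At $N_*=60$, the case $\beta=0$ predicts $n_s=0.9637$, which is $1.9\sigma$ and $3.5\sigma$ below these values. By Eq.~(\ref{ns}), they correspond to $\beta=0.13\pm0.07$ and $\beta=0.22\pm0.06$. The choice $\beta=1/6$ gives
\begin{equation}
n_s=0.9718,\qquad dn_s/d\ln k=-4.6\times10^{-4},
\end{equation}
and this $n_s$ is within $1\sigma$ of both. For $N_*=50$ the value with BAO corresponds to $\beta=0.30\pm0.05$. Any $\beta\geq2/3$ gives $n_s>0.995$ for $N_*\geq50$ and is excluded. The tilt thus places the whole viable high dissipation family in the range where Eq.~(\ref{fnl}) applies.

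Planck gives $\fnl^{\rm equil}=-26\pm47$ \cite{PlanckNG}. The shape (\ref{B0}) is the overdamped limit of a shape that correlates with the equilateral template at about the 90\% level \cite{Salcedo}. At $\beta=1/6$ the flattened triangles matter more: the ratio of $(k_1k_2k_3)^2B$ at $k_1=2k_2=2k_3$ to its equilateral value is $-0.81$, compared with $-0.33$ at $\beta=0$. We therefore write the constraint as $|\fnl|<f_{\max}$ and use the $2\sigma$ value $f_{\max}=120$ only as a guide. Equation (\ref{fnl}) becomes
\begin{equation}
Q_*<c_s^2\left[\frac{f_{\max}}{\kappa(\beta)(1-c_s^2)}\right]^{2/(2-3\beta)}.
\label{Qmax}
\end{equation}

For the model of Ref.~\cite{Rasouli}, where $Q_*\simeq c_s\lambda f_0/[3(1-c_s^2)(N_*+2)]$, this reads
\begin{equation}
c_s^2\gtrsim\frac{Q_*}{Q_*+150},\qquad\text{or}\qquad \lambda f_0\lesssim2.7\times10^4\,c_s\quad(N_*=60).
\end{equation}
In the high dissipation regime this replaces $c_s\geq0.087$. It requires $c_s\gtrsim0.6$ at $Q_*=100$, and it excludes the limit $\lambda f_0\to\infty$ at fixed $c_s$. Very far beyond the bound, where $|\fnl|\sqrt{\mathcal P_s}\gtrsim1$, perturbation theory fails, and the linear predictions for $n_s$ and $r$ fail with it.

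Table \ref{tab} lists three models with $\beta=1/6$ that obey Eq.~(\ref{Qmax}). All have $T>\Upsilon>z_FH$, so the scales in the calculation lie below the temperature. The entries are leading-order values, and the first row, with the smallest $Q_*$, is the least accurate. We have not computed the $O(Q^0)$ part of $\fnl$. The canonical results \cite{MX,MG} suggest that it can reach a few tens. This is comparable to the tabulated values, but it is far too small to rescue models such as the example below Eq.~(\ref{tradeoff}).

\begin{table}[t]
\caption{Leading-order predictions for $\beta=1/6$ and $N_*=60$. All three models have $n_s=0.9718$. For $T/H$ and $r$ we use $\sigma=\gamma^3$, $g_*=228.75$ and $\mathcal P_s=2.1\times10^{-9}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$(c,p)$ & $c_s^2$ & $Q_*$ & $G$ & $T/H$ & $r$ & $\fnl$ & $\epsilon_V$ & $\phi_*/M_P$\\
\hline
$(1,1/4)$ & $1/6$ & 20 & 3.2 & 640 & $4\times10^{-7}$ & $-87$ & 1.6 & 2.25\\
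$(1/3,3/4)$ & $1/2$ & 60 & 3.2 & 920 & $9\times10^{-8}$ & $-52$ & 2.7 & 1.71\\
$(1/5,17/20)$ & $5/6$ & 250 & 5.1 & 2000 & $4\times10^{-9}$ & $-34$ & 8.8 & 0.95
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Remarks on the dissipation term}
\label{sec:friction}

The homogeneous equations do not fix the covariant form of the friction, so we should ask how special Eq.~(\ref{cov}) is. Consider a brane in the metric $f^{-1/2}dx^2+f^{1/2}d\phi^2$. Its unit normal is $n=\gamma f^{1/4}(d\phi-\partial_\mu\phi\,dx^\mu)$. A bath that does not move along the throat has normal velocity $-\sqrt f\,\gamma\,u^\mu\partial_\mu\phi$ relative to the brane. Equation (\ref{cov}) is thus the linear drag law for this velocity. Any other function of the same velocity multiplies the $\dot\pi$ and $(\nabla\pi)^2$ terms of Eq.~(\ref{expand}) by a common factor. Their ratio is fixed by the geometry that also fixes the DBI action.

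The vertex can be removed by giving up this geometric form. If $\gamma$ in $\mathcal F$ is replaced by $[1-f(u^\mu\partial_\mu\phi)^2]^{-1/2}$, the background and the linear equations are unchanged. Equations (\ref{G}), (\ref{ns}) and (\ref{r}) then still hold, but the vertex (\ref{KPZ}) is absent and the bounds on $Q$ do not apply. The bispectrum therefore distinguishes couplings that have identical power spectra.

We treat the exponents $c$ and $p$ as phenomenological. We have not derived the values in Table \ref{tab} from a microscopic model.

\section{Swampland conjecture and field range}
\label{sec:swamp}

The de Sitter conjecture is satisfied if $\epsilon_V=M_P^2V'^2/(2V^2)\gtrsim1$ \cite{Ooguri}. Here $\epsilon_V=8M_P^2/\phi^2$, and Eq.~(\ref{bg}) gives $Q=c_s(N+2)\epsilon_V/2$. Strong dissipation thus permits a steep potential, as noted in Ref.~\cite{Rasouli}. Equation (\ref{fnl}) ties the steepness to an observable:
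\begin{equation}
\fnl=-\kappa(\beta)(1-c_s^2)\left[\frac{(N_*+2)\,\epsilon_V}{2c_s}\right]^{1-3\beta/2}.
\end{equation}
For $N_*=60$ this is $-25(1-c_s^2)\epsilon_V/c_s$ at $\beta=0$ and $-38(1-c_s^2)(\epsilon_V/c_s)^{3/4}$ at $\beta=1/6$. The models of Table \ref{tab} have $\epsilon_V>1$, and they predict a negative $\fnl$ close to the present sensitivity.

The same relation bounds the field value from below:
\begin{equation}
\frac{\phi_*}{M_P}>2\sqrt{\frac{N_*+2}{c_s}}\left[\frac{\kappa(\beta)(1-c_s^2)}{f_{\max}}\right]^{1/(2-3\beta)}.
\label{range}
\end{equation}
For $N_*=60$ and $f_{\max}=120$, the right side is $1.3\,(1-c_s^2)^{1/2}c_s^{-1/2}$ at $\beta=0$ and $1.3\,(1-c_s^2)^{2/3}c_s^{-1/2}$ at $\beta=1/6$. In both cases a sub-Planckian field requires $c_s\gtrsim0.7$.

A throat with D3-brane charge $\mathcal N$ restricts the field to $\phi<2M_P/\sqrt{\mathcal N}$ \cite{BM}. Combined with Eq.~(\ref{range}), this gives $\mathcal N\lesssim2.4\,c_s/(1-c_s^2)$ at $\beta=0$ and $\mathcal N\lesssim2.3\,c_s/(1-c_s^2)^{4/3}$ at $\beta=1/6$. For the quartic potential, dissipation therefore cannot reconcile a relativistic brane with a throat of large charge. The models of Table \ref{tab} should be regarded as effective field theories.

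\section{Conclusions}
\label{sec:concl}

We have derived the scalar power spectrum and bispectrum of warm DBI inflation at large $Q$, including the coupling to the radiation perturbations. The growth factor is given by Eq.~(\ref{G}). For $\beta=c\,c_s^2<2/3$, the Lorentz factor in the friction produces the bispectrum (\ref{B}), whose amplitude grows as $Q^{1-3\beta/2}$. The inequality (\ref{tradeoff}) shows that a reduced sound speed cannot keep both effects small.

For the quartic potential, we extended the constant sound speed solution to temperature-dependent dissipation. With $\beta$ near $0.2$, the growing mode brings the tilt into agreement with current data. The bispectrum then bounds $Q$ from above and the field range from below. A window with $\epsilon_V>1$ remains at leading order.

The edges of this window are approximate, because we have neither computed the $O(Q^0)$ part of $\fnl$ nor fitted our shapes to CMB maps. Our results also do not cover $Q\lesssim10$. The elementary shapes (\ref{B0}) and (\ref{B16}) can be used directly in a dedicated analysis.

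\end{document}
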